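\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Solve}{Solve}

\begin{document}

\title{A Short Proof of Linear-Time Point Placement\\ for Mesh Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amenta, Bern, and Eppstein proved that, for many measures of element
quality, the best position for one vertex of a simplicial or quadrilateral
mesh can be found in linear time. We give a short proof that needs only
Helly's theorem, elementary convexity, and calculus. It also covers solid
angles at the fixed vertices in every dimension, a case they left open.
\end{abstract}

\section{Introduction}

One way to improve a finite element mesh is to visit its interior vertices,
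or {\em Steiner points}, and move each so that the worst element touching it
becomes as good as possible. Each visit poses an optimization problem with
$d$ variables and one constraint for each of the $n$ incident elements.

Matou\v{s}ek, Sharir, and Welzl~\cite{MSW} treated such a problem, for
angles in the plane, as a generalized linear program. Amenta, Bern, and
Eppstein~\cite{ABE} then obtained linear expected time for a long list of
criteria and their mixtures, on triangles, quadrilaterals, and simplices of
any fixed dimension. Their proof has two parts. One shows that the
{\em feasible region}, in which the moving point makes an element meet a
given quality bound, is convex. The other bounds the combinatorial dimension
of the resulting {\em quasiconvex program}. Eppstein~\cite{E} surveys later
uses of this method.

In~\cite{ABE} most feasible regions are handled by working out their
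boundaries. For the inradius this leads to a cubic curve, analyzed by
computer algebra, and for the containing sphere to a surface assembled from
$2^d-1$ patches. The solid angle at the moving point takes a second machine
computation and a form of the Borell--Brascamp--Lieb
inequality~\cite{B,BL}. O'Hara and Sakata~\cite{OS} have since proved strict
quasiconcavity of this angle, again from that inequality. The solid angles
at the fixed vertices take a separate trigonometric formula, valid in three
dimensions.

In this paper we avoid describing any of these boundaries. Apart from solid
angles, the criteria reduce to convex functions and to convex functions
divided by the volume, and take a line or two each. For the solid angle at
the moving point, we write the feasible region as a projection of a set that
is visibly convex. The solid angle at a fixed vertex turns out to be a
limiting case of this one, in every dimension. So the smallest solid angle,
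which Licht~\cite{L} has recently shown to control the shape of a simplex,
can be optimized in every dimension as well. Finally, the sharper of the two
dimension bounds in~\cite{ABE}, proved there by classifying, projecting, and
separating the constraints, follows from one application of Helly's theorem.

The tools are old. The combination of Helly's theorem with a lexicographic
objective appears in the work of Amenta~\cite{A}. Quotients of convex by
affine functions are standard in fractional programming~\cite{BV}, and
related devices have been applied to mesh quality by Munson~\cite{M} and by
Vartziotis and Himpel~\cite{VH}. Our triangular maps are those of
Rosenblatt~\cite{R} and Knothe~\cite{K}, and averaging such maps is a
well-known way to prove inequalities of Brunn--Minkowski type. We prove what
we need of each.

\section{Quasiconvex Programming}

Fix a nonempty compact convex set $X\subset\R^d$. A {\em cost} is a function
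$q:\R^d\to[0,\infty]$ whose sublevel sets $\{q\le t\}$ are closed and
convex. These sets play the part of the nested convex families
of~\cite{ABE}. The sets $\{q<t\}$ are nested unions of them, and so are
convex too. For a finite set $A$ of costs, let $q_A$ be their pointwise
maximum, with $q_\emptyset=0$, and put
\[
 f(A)=\min_{x\in X}\,\bigl(q_A(x),x\bigr).
\]
Here and below, pairs and points are ordered lexicographically. The minimum
exists because $q_A$ is lower semicontinuous, so that its minimizers in $X$
form a nonempty compact set. A {\em quasiconvex program} asks for $f(S)$,
where $S$ is a finite set of costs and $q_S$ is finite somewhere on $X$.

Adding costs cannot decrease $f$, and if $f(A)=(t,x)$ then
\begin{equation}\label{local}
 f(A\cup A')=f(A)\quad\Longleftrightarrow\quad
 q(x)\le t\ \text{ for all } q\in A'.
\end{equation}
These properties make the problem a {\em generalized linear program}. Its
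{\em dimension} is the least $\delta$ such that every $A\subseteq S$ has a
subset $B$ with $|B|\le\delta$ and $f(B)=f(A)$.

Following~\cite{ABE}, call $q$ {\em continuously shrinking} if it is not
equal to a finite constant on any nonempty open set, and
$\{q\le s\}\subseteq\interior\{q\le t\}$ whenever $s<t$. Call $q$ an
{\em indicator} if it takes only the values $0$ and $\infty$. We use Helly's
theorem in its finite form: if finitely many convex sets in $\R^d$ have no
common point, then some $d+1$ or fewer of them have none.

\begin{lemma}\label{dim}
A quasiconvex program has dimension at most $2d+1$. The bound improves to
$d+1$ when every cost is continuously shrinking or an indicator.
\end{lemma}

\begin{proof}
Let $A$ be nonempty, let $f(A)=(t,x^*)$, and let $L$ be the convex set
$\{x\in X: x<x^*\}$. The sets $X\cap\{q<t\}$, for $q\in A$, have no common
point, so at most $d+1$ costs suffice to make the maximum at least $t$ on
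$X$. The sets $\{q\le t\}$ all contain $x^*$, but have no common point with
$L$. Helly's subfamily must therefore include $L$, and at most $d$ costs
suffice to make the maximum exceed $t$ on $L$. Together the chosen costs
have value $f(A)$.

For the second bound, put $W=\{q<t\}$ and $Z=\{q\le t\}$, and consider
\[
 D_q=\{x\in X:(q(x),x)<(t,x^*)\}=X\cap\bigl(W\cup(Z\cap L)\bigr).
\]
A nonempty $B\subseteq A$ has $f(B)=f(A)$ exactly when
$\bigcap_{q\in B}D_q$ is empty, so by Helly's theorem it is enough that each
$D_q$ be convex. For an indicator this is clear, as $W$ is empty or equals
$Z$. Otherwise $W$ is open, convex, and dense in $\interior Z$, hence equal
to $\interior Z$. A segment from a point of $\interior Z$ to a point of $Z$
lies in $\interior Z$, except perhaps for its last point. Thus the union of
$W$ with any convex subset of $Z$ is convex.
\end{proof}

The first paragraph of this proof is essentially the argument of~\cite{ABE},
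and is all that linear time requires. The algorithm is that of Sharir and
Welzl~\cite{SW,MSW}. Amenta et al.\ use such algorithms as black boxes; we
repeat the standard analysis for completeness.

\begin{lemma}[Sharir and Welzl]\label{alg}
For fixed $d$, a quasiconvex program with $n$ costs can be solved with an
expected $O(n)$ evaluations and comparisons of $f$ on sets of at most $2d+2$
costs.
\end{lemma}

\begin{proof}
Let $\delta=2d+1$, and assume $n>\delta$. Given a $\delta$-subset $B$ of
$A$, the procedure $\Solve(A,B)$ finds a $\delta$-subset of $A$ with value
$f(A)$. If $A=B$, it returns $B$. Otherwise it picks $q\in A\setminus B$
uniformly at random and computes $B'=\Solve(A-q,B)$. If $f(B'+q)=f(B')$, it
returns $B'$, which is correct by~\eqref{local}. If not, it finds a
$\delta$-subset $B''$ of $B'+q$ with $f(B'')=f(B'+q)$, as Lemma~\ref{dim}
permits, and returns $\Solve(A,B'')$. Since $f(B'')>f(A-q)\ge f(B)$, the
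recursion ends.

Call $p\in A$ {\em essential} if $f(A-p)<f(A)$, and {\em forced} if
$f(A-p)<f(B)$. At most $\delta$ costs are essential. A forced cost is
essential, lies in $B$, and stays forced in both recursive calls. The second
call happens only when $q$ is essential, and in that call $q$ is forced too.
So let $T(j,k)$ be the worst expected work when $|A\setminus B|=j$ and at
least $\delta-k$ costs are forced. Then $T(0,k)=0$ and, for a constant $c$,
\[
 T(j,k)\le T(j-1,k)+c+\frac kj\,T(j,k-1),
\]
the last term being absent when $k=0$. By induction $T(j,k)\le c_kj$, where
$c_0=c$ and $c_k=c+kc_{k-1}$.
\end{proof}

\section{Feasible Regions for Simplices}\label{simplex}

Consider a simplex in $\R^d$, $d\ge2$, with one moving vertex $x$. It stays
valid as long as $x$ lies in an open halfspace $U$ bounded by the hyperplane
of the fixed facet. On $U$, the height $h$ of $x$ above this hyperplane and
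the volume $V$ of the simplex are positive affine functions.

To minimize the maximum of a measure we need it to be {\em quasiconvex} on
$U$, that is, to have convex sublevel sets. To maximize its minimum we need
it to be {\em quasiconcave}, that is, to have convex superlevel sets. A
positive measure is quasiconcave exactly when its reciprocal is quasiconvex.
Convex functions are quasiconvex. So is $g/V$ for any convex $g$, because
\begin{equation}\label{ratio}
 \{g/V\le t\}=\{g-tV\le0\}.
\end{equation}

\begin{description}
\item[Volume and altitude from the moving vertex.]
These are affine, and can be optimized in either direction.

\item[Edge length, diameter, perimeter, and boundary measure.]
The measure of a face of any dimension is either constant or proportional to
the distance from $x$ to a fixed affine subspace. It is therefore convex, as
are sums and maxima of such measures.

\item[Containing circle or sphere.]
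The smallest radius is $\min_z\max_v|v-z|$, where $v$ runs over the
vertices. The maximum is jointly convex in $(x,z)$, so its minimum over $z$
is convex in $x$.

\item[Altitudes and inradius.]
Let the facets have measures $A_0,\dots,A_d$. The altitudes have reciprocals
$A_i/(dV)$, and the inradius has reciprocal $(A_0+\dots+A_d)/(dV)$.
By~\eqref{ratio}, the altitudes and the inradius are quasiconcave.

\item[Aspect ratio and area over squared edge length.]
A triangle with sides $\ell_i$ has aspect ratio (longest side over shortest
altitude) $\max_i\ell_i^2/(2V)$. The measure of Bank and Smith~\cite{BS} has
reciprocal proportional to $\sum_i\ell_i^2/V$. Both quotients are
quasiconvex by~\eqref{ratio}.

\item[Angle at the moving vertex.]
In a triangle $xab$, the angle at $x$ has cotangent
$(a-x)\cdot(b-x)/(2V)$. The numerator is a convex quadratic and the
cotangent decreases on $(0,\pi)$, so the angle is quasiconcave.

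\item[Angles at fixed vertices and dihedrals at fixed axes.]
The angle between the fixed facet and another facet has cotangent $s/h$.
Here $s(x)$ is the signed distance, within the fixed hyperplane, from their
common axis to the projection of $x$. Since $s$ and $-s$ are both affine,
this angle can be optimized in either direction. For $d=2$ these are the
angles at the two fixed vertices.
\end{description}

\section{Feasible Regions for Quadrilaterals}\label{quad}

A planar quadrilateral $xabc$ stays strictly convex as long as the triangles
$xab$, $xbc$, and $xac$ have the orientation of $abc$. Now $U$ is an
intersection of three open halfplanes, and the previous section applies on
$U$ to all three triangles.

\begin{description}
\item[Area, edge length, diameter, perimeter, and containing circle.]
The area is affine and the other measures are convex, for the reasons
already given.

\item[Angles.]
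The angle at $b$ is constant, and those at $a$, $c$, and $x$ are angles of
$xab$, $xbc$, and $xac$ respectively. So all four are quasiconcave, and the
three at fixed vertices are also quasiconvex.

\item[Width.]
As in~\cite{ABE}, this means the least distance from a vertex to the line of
an edge not containing it. Each such distance is an altitude of one of the
four triangles, so their minimum is quasiconcave.
\end{description}

\section{Solid Angles in Any Dimension}\label{solid}

We return to simplices. Let $m=d-1$, and let $K$ be the relative interior of
the fixed facet. The solid angle at $x$ is the angle that $K$ subtends there:
\[
 \omega_K(x)=\int_K\rho(y)\,dy,\qquad \rho(y)=\frac{h(x)}{|y-x|^d}.
\]
On the hyperplane of $K$ we use affine coordinates in which
$K=\{y: y_i>0,\ \sum y_i<1\}$. This changes $dy$ by a constant factor, which
we absorb into $h$. Distances are still those of $\R^d$.

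Call a smooth map $F:(0,1)^m\to K$ {\em triangular} if each $F_i(u)$ depends
only on $u_1,\dots,u_i$ and has $\partial_iF_i>0$. Such a map is injective,
and its Jacobian is $\prod_i\partial_iF_i$. Since $K$ is convex, the
triangular maps form a convex set.

\begin{lemma}\label{moving}
The solid angle at the moving vertex is quasiconcave on $U$.
\end{lemma}

\begin{proof}
Let $t>0$. We claim that $\omega_K(x)\ge t$ if and only if some triangular
map $F$ satisfies
\begin{equation}\label{witness}
 t^{1/d}\,|F(u)-x|\ \le\
 \Bigl(h(x)\prod_{i=1}^{m}\partial_iF_i(u)\Bigr)^{1/d}
 \qquad\text{for all }u.
\end{equation}
The left side is convex in $(x,F)$. The right side is the geometric mean of
$d$ positive affine functions of $(x,F)$, and so is concave. Hence the pairs
satisfying~\eqref{witness} form a convex set, and by the claim the feasible
region is its projection.

To prove the claim, rewrite~\eqref{witness} as $\rho(F(u))\det DF(u)\ge t$.
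If this holds, integration over the unit cube gives $\omega_K(x)\ge t$.

For the converse, let $\rho_i(y_1,\dots,y_i)$ be the integral of $\rho$ over
the section of $K$ with these first $i$ coordinates, so that
$\rho_0=\omega_K(x)$ and $\rho_m=\rho$. Each $\rho_i$ is positive and
smooth, because $\rho$ is positive and smooth on the whole hyperplane and
the section is a fixed simplex scaled by $1-y_1-\dots-y_i$. Put
\[
 G_i(y)=\frac{\int_0^{y_i}\rho_i(y_1,\dots,y_{i-1},s)\,ds}
             {\rho_{i-1}(y_1,\dots,y_{i-1})}.
\]
As $y_i$ goes from $0$ to $1-y_1-\dots-y_{i-1}$, the value $G_i$ goes from
$0$ to $1$, with derivative $\rho_i/\rho_{i-1}>0$. Thus $G$ is a smooth
bijection from $K$ to $(0,1)^m$, and its Jacobian telescopes to
$\rho/\omega_K(x)$. Its inverse $F$ is triangular and has
$\rho(F(u))\det DF(u)=\omega_K(x)$ for all $u$, which gives~\eqref{witness}
when $\omega_K(x)\ge t$.
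\end{proof}

For a fixed vertex of a tetrahedron, Amenta et al.\ found the feasible
directions to be bounded by a circle through the antipodes of the two fixed
edge directions; this is the classical circle of Lexell. Passing to
antipodes settles the problem in all dimensions.

\begin{lemma}\label{fixed}
The solid angle at each fixed vertex is quasiconcave on $U$.
\end{lemma}

\begin{proof}
Take that vertex as the origin, and let $C$ be the increasing union of the
simplices $\lambda K$ for $\lambda>0$. The rays from the origin into the
interior of the element have the directions $y+x$ with $y\in C$. These are
exactly the directions in which $C$ is seen from the point $-x$. So the
solid angle at the origin equals
\[
 \lim_{\lambda\to\infty}\omega_{\lambda K}(-x).
\]
Each function $x\mapsto\omega_{\lambda K}(-x)$ is quasiconcave, by
Lemma~\ref{moving} applied to the halfspace $-U$. That is, its value at any
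point of a segment is at least the smaller of its values at the ends. This
inequality passes to the limit.
\end{proof}

\section{Mesh Smoothing in Linear Time}

By a {\em criterion} we now mean a measure shown above to be quasiconvex, or
the reciprocal of one shown to be quasiconcave. Give each element $\Delta$
incident to the Steiner point the cost
\[
 q_\Delta(x)=\max_j\varphi_j\bigl(c_j(x)\bigr),\qquad x\in U_\Delta,
\]
where the $c_j$ are a bounded number of criteria and the $\varphi_j$ are
nonnegative, continuous, and nondecreasing. Linear $\varphi_j$ give a
weighted maximum.

The valid placements form the convex set $P=\bigcap_\Delta U_\Delta$. For
some criteria, such as edge length alone, the best position may lie on the
boundary of $P$. As in~\cite{ABE,E}, we allow for this by closing the
feasible regions. That is, we extend $q_\Delta$ to the boundary of
$U_\Delta$ by lower limits, and set it to $\infty$ outside $\cl U_\Delta$.
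If every cost tends to $\infty$ as its element degenerates, the optimum lies
in $P$ itself.

We also count time as in~\cite{ABE}, charging $O(1)$ for a subproblem on a
bounded number of elements. For semialgebraic costs of bounded complexity
this is justified in the algebraic decision tree model. For other costs, such
as solid angles in high dimensions, the bound should be read, both there and
here, as a count of these primitive operations.

\begin{theorem}
Let a Steiner point be incident to $n$ elements of a planar quadrilateral
mesh, or of a simplicial mesh in any fixed dimension. For any criterion of
Sections \ref{simplex}--\ref{solid} that applies to these elements, or any
weighted maximum of such criteria, quasiconvex programming finds a placement
minimizing $\max_\Delta q_\Delta$ in expected time $O(n)$.
\end{theorem}

\begin{proof}
Maxima and nondecreasing functions preserve quasiconvexity, so $q_\Delta$ is
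continuous and quasiconvex on $U_\Delta$. Its extension has the sublevel sets
\[
 \{q_\Delta\le t\}=\bigcap_{s>t}\cl\{x\in U_\Delta: q_\Delta(x)\le s\},
\]
which are closed and convex. Let $X$ be a bounding box of the incident
elements. It contains $\cl P$, which lies in the kernel of their union. The
maximum of the $n$ costs is finite at the current position and infinite
outside $\bigcap_\Delta\cl U_\Delta=\cl P$. So these costs form a
quasiconvex program whose solution is the desired placement, and
Lemma~\ref{alg} solves it.
\end{proof}

\section{Conclusions}

The theorem above contains Theorems 1--3 of~\cite{ABE}, without their
restriction of exterior solid angles to three dimensions.
Lemma~\ref{moving} is their Theorem~4, and Lemma~\ref{dim} gives both of
their dimension bounds. We have not revisited their separate algorithm for
minimizing the largest angle, which is not a quasiconvex problem. Nor do we
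settle their conjecture on the inradius of a quadrilateral: the quotient
used in Section~\ref{simplex} relies on the inscribed ball touching every
facet.

\begin{thebibliography}{99}\small

\bibitem{A} N. Amenta. Helly-type theorems and generalized linear
programming. {\em Discrete Comput. Geom.} 12 (1994), 241--261.

\bibitem{ABE} N. Amenta, M. Bern, and D. Eppstein. Optimal point placement
for mesh smoothing. {\em J. Algorithms} 30 (1999), 302--322.
arXiv:cs/9809081.

\bibitem{BS} R. E. Bank and R. K. Smith. Mesh smoothing using a posteriori
error estimates. {\em SIAM J. Numer. Anal.} 34 (1997), 979--997.

\bibitem{B} C. Borell. Convex set functions in $d$-space.
{\em Period. Math. Hungar.} 6 (1975), 111--136.

\bibitem{BV} S. Boyd and L. Vandenberghe. {\em Convex Optimization},
Section~3.4. Cambridge University Press, 2004.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the
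Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities
for log concave functions, and with an application to the diffusion
equation. {\em J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{E} D. Eppstein. Quasiconvex programming. arXiv:cs/0412046, 2004.

\bibitem{K} H. Knothe. Contributions to the theory of convex bodies.
{\em Michigan Math. J.} 4 (1957), 39--52.

\bibitem{L} M. W. Licht. On solid angles and simplex shape measures.
arXiv:2610.05883, 2026.

\bibitem{MSW} J. Matou\v{s}ek, M. Sharir, and E. Welzl. A subexponential
bound for linear programming. {\em Algorithmica} 16 (1996), 498--516.

\bibitem{M} T. Munson. Mesh shape-quality optimization using the inverse
mean-ratio metric. {\em Math. Program.} 110 (2007), 561--590.

\bibitem{OS} J. O'Hara and S. Sakata. Strict power concavity of a
convolution. arXiv:2005.00230, 2020.

\bibitem{R} M. Rosenblatt. Remarks on a multivariate transformation.
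{\em Ann. Math. Statist.} 23 (1952), 470--472.

\bibitem{SW} M. Sharir and E. Welzl. A combinatorial bound for linear
programming and related problems. In {\em Proc. STACS 92}, Lecture Notes in
Computer Science 577, Springer, 1992, 569--579.

\bibitem{VH} D. Vartziotis and B. Himpel. Laplacian smoothing revisited.
arXiv:1406.4333, 2014.

\end{thebibliography}

\end{document}
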